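\documentclass{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\eppa}{\mathrm{eppa}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{problem}[prop]{Problem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Hrushovski's problem on the size of EPPA-witnesses for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Hrushovski's problem, on the number of vertices needed to extend all partial automorphisms of an $n$-vertex graph, for all large $n$: the answer is exactly $n2^{n-2}$.
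\end{abstract}
\maketitle

\section{Introduction}\label{s: introduction}

Hrushovski \cite{Hru} proved that every finite graph is an induced subgraph of a finite graph in which all of its partial automorphisms extend to automorphisms. The larger graph is called an \emph{EPPA-witness} for the smaller one. This paper is about the quantitative problem that goes back to his work, and which is posed explicitly in \cite[\S4.2]{BCHK}.

\begin{problem}\label{p: main}
Determine $\eppa(n)$, the least integer $N$ such that every graph on $n$ vertices has an EPPA-witness on at most $N$ vertices.
\end{problem}

Hrushovski's own bounds were $2^{n/2}\le \eppa(n)\le (2n2^n)!$. Herwig and Lascar \cite{HL} lowered the upper bound to $(3en/4)^n$. Evans, Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{EHKN,HKN}, and independently Andr\'eka and N\'emeti (see \cite{BCHK}), lowered it to $n2^{n-1}$. Bradley-Williams, Cameron, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BCHK} then raised the lower bound. As far as we know, the best bounds until now were
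\begin{equation}\label{e: known}
\binom{n-1}{\lfloor (n-1)/2\rfloor}\le \eppa(n)\le n2^{n-1},
\end{equation}
and these differ by a factor of order $n^{3/2}$. Our main result improves both and closes the gap.

\begin{thm}\label{t: main}
For every $n\ge 2$ we have $\eppa(n)\le n2^{n-2}$. For all sufficiently large $n$,
\[
\eppa(n)=n2^{n-2}.
\]
\end{thm}

The lower bound in \eqref{e: known} comes from a star together with isolated vertices, and \cite[\S4.2]{BCHK} also asks for the EPPA number of that graph. We find it up to a constant factor. It is smaller than the maximum by a factor of order $n$.

\begin{thm}\label{t: star}
Let $\Gamma$ be the graph on $n$ vertices that consists of a star with $\lfloor n/2\rfloor$ leaves and of isolated vertices. If $n$ is sufficiently large, then $2^{n-6}\le \eppa(\Gamma)\le 2^{n+1}$.
\end{thm}

Formal definitions, and the graphs that attain the bound in Theorem~\ref{t: main}, are given in \S\ref{s: lemmas}. Some restriction on $n$ is needed for equality, since $\eppa(3)=4$; we have not tried to find the threshold. Both lower bounds depend on the Classification of Finite Simple Groups.

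\subsection{Context and methods}

The extension property for partial automorphisms (EPPA) was a key step in the proof of the small index property for the random graph \cite{HHLS}, and it has since been studied for many classes of structures. We refer to \cite{BCHK,HKN} for that story.

Our method has parallels in work on Cherlin's conjecture, now a theorem \cite{GLS}, on \emph{binary} permutation groups. These are the groups for which the orbit of a tuple is determined by the orbits of the pairs inside it. In their treatment of the sporadic groups, Dalla Volta, Gill and Spiga \cite{DGS}, building on \cite{GS}, examine the group induced on a well-chosen subset. In a binary action this group has to be large, and it is the full symmetric group as soon as it is $2$-transitive \cite[Lemmas~2.3 and~2.4]{DGS}. This is then played off against the sections that the group can have \cite[\S5]{DGS}. They also follow composition factors into smaller actions \cite[Lemma~3.1]{DGS}, and compare orbits on short tuples with orbits on pairs \cite[Lemma~2.7 and Test~3]{DGS}.

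The automorphism group of an EPPA-witness need not be binary. However, it has the binary property on one subset, namely the vertex set of the original graph. An independent set of size $m$ forces a section $\Sym(m)$. We follow this section through a chain of block systems until we reach one primitive layer that accounts for almost all of the degree. The count of neighbourhoods that locates this layer is the one used in \cite{Hru,BCHK}. We then identify the layer, and the rest of the witness, by asking which block systems can tell short tuples of vertices apart.

The constructions that give the upper bounds are in \S\ref{s: lemmas}, and the facts that we need about primitive groups are in \S\ref{s: primitive}. In \S\ref{s: nonlinear} we show that the large layer is a linear or affine group over $\F_2$, which proves Theorem~\ref{t: star}. In \S\ref{s: linear} we analyse these groups and prove Theorem~\ref{t: main}.

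\section{Definitions and lemmas}\label{s: lemmas}

All graphs are finite and simple, all groups are finite, and logarithms are to base $2$. Groups act on the right. If $G$ acts on a set containing $\Lambda$, then $G_\Lambda$ and $G_{(\Lambda)}$ denote the setwise and the pointwise stabilizer of $\Lambda$, and $G^\Lambda$ denotes the group that $G_\Lambda$ induces on $\Lambda$. A group \emph{involves} $S$ if it has a section isomorphic to $S$.

\begin{defn}
A \emph{partial automorphism} of a graph $\Gamma$ is an isomorphism between two of its induced subgraphs. An \emph{EPPA-witness} for $\Gamma$ is a graph $\Gamma^*$ that has $\Gamma$ as an induced subgraph, and such that every partial automorphism of $\Gamma$ extends to an automorphism of $\Gamma^*$. The least number of vertices of such a graph is $\eppa(\Gamma)$.
\end{defn}

Thus $\eppa(n)$ is the maximum of $\eppa(\Gamma)$ over graphs on $n$ vertices. A witness for $\Gamma$ is also a witness for each induced subgraph of $\Gamma$.

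Our first construction is the valuation graph of \cite{EHKN,HKN} with half of its vertices removed.

\begin{lem}\label{l: upper}
If $\Gamma$ has $n\ge2$ vertices, then $\eppa(\Gamma)\le n2^{n-2}$.
\end{lem}
\begin{proof}
Let $X$ be the vertex set. Choose functions $f_x:X\setminus\{x\}\to\F_2$, for $x\in X$, such that $f_x(y)+f_y(x)=1$ exactly when $xy$ is an edge. Put $\varepsilon_x:=\sum_y f_x(y)$. The vertices of $\Gamma^*$ are the $n2^{n-2}$ pairs $(x,f)$ with $x\in X$, $f:X\setminus\{x\}\to\F_2$ and $\sum_y f(y)=\varepsilon_x$. Join $(x,f)$ to $(y,g)$ if $x\ne y$ and $f(y)+g(x)=1$. Then $x\mapsto(x,f_x)$ embeds $\Gamma$ as an induced subgraph.

Take a partial automorphism with domain $D$, and extend it to a permutation $\pi$ of $X$. Suppose that $c$ is a symmetric $\F_2$-valued function on pairs of distinct vertices such that
\begin{equation}\label{e: parity}
\sum_{y\neq x}c(x,y)=\varepsilon_x+\varepsilon_{x^\pi}\qquad\text{for all }x\in X.
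\end{equation}
Then $(x,f)\mapsto(x^\pi,f')$, where $f'(y^\pi):=f(y)+c(x,y)$, is an automorphism of $\Gamma^*$. It extends the partial automorphism provided that
\[
c(x,y)=f_x(y)+f_{x^\pi}(y^\pi)\qquad\text{for all }x\in D\text{ and }y\ne x.
\]
Use this formula to define $c$ on the pairs that meet $D$. It is symmetric when $x,y\in D$, because $\pi$ preserves adjacency on $D$, and it gives \eqref{e: parity} for $x\in D$. If $D\ne X$, fix $u\in X\setminus D$ and let $c$ vanish on the pairs inside $X\setminus(D\cup\{u\})$. For each $x\notin D\cup\{u\}$, choose $c(x,u)$ so that \eqref{e: parity} holds at $x$. Each side of \eqref{e: parity} sums to zero over all $x\in X$, so \eqref{e: parity} holds at $u$ too.
\end{proof}

The second construction uses Witt's theorem \cite[Theorem~7.4]{Taylor}: in a nondegenerate symplectic or quadratic space, every isometry between subspaces extends to an isometry of the whole space. We call a quadratic form nondegenerate if its polar form is.

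\begin{lem}\label{l: polar}
If $\Gamma$ has $n\ge 3$ vertices and an independent set $Y$ of size $n-1$, then $\eppa(\Gamma)\le 2^{n+1}$.
\end{lem}
\begin{proof}
Fix $y_0\in Y$. Let $U$ be an $\F_2$-space with basis $\{e_x\mid x\ne y_0\}$, and put $e_{y_0}:=0$. There is a unique quadratic form $Q$ on $U$ such that, for distinct $x,x'$, we have $Q(e_x+e_{x'})=0$ exactly when $xx'$ is an edge. On the $n-2$ vectors $e_y$ with $y\in Y\setminus\{y_0\}$, the Gram matrix of the polar form has all off-diagonal entries equal to $1$, so it has rank at least $n-3$. The polar form on $U$ therefore has a radical of dimension at most $2$, and $U$ embeds in a nondegenerate quadratic space $V$ of dimension at most $n+1$.

Join distinct $u,u'\in V$ if $Q(u+u')=0$. A partial automorphism of $\Gamma$ defines an isometry between the spans of the vectors $e_x+e_{x'}$ taken over its domain and over its image. By Witt's theorem it extends to an isometry of $V$ followed by a translation.
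\end{proof}

The next example gives the graphs that we use for the lower bounds.

\begin{example}\label{ex: graph}
Let $1\le k<n-2$, and put $m:=n-k$ and $a:=\lfloor (m-1)/2\rfloor$. The graph $\Gamma(n,k)$ has vertex set $X=Y_0\sqcup Y_1\sqcup Z$, where
\[
|Y_0|=a,\qquad |Y_1|=m-a,\qquad |Z|=k.
\]
The set $Z$ is a clique, every vertex of $Z$ is joined to every vertex of $Y_1$, and there are no other edges. Thus $Y:=Y_0\cup Y_1$ is an independent set of size $m$, and $\Sym(Y_0)\times\Sym(Y_1)\times\Sym(Z)$ acts on $\Gamma(n,k)$ by automorphisms.
\end{example}

We shall prove that $\eppa(\Gamma(n,\lceil 2\log n\rceil))=n2^{n-2}$ for large $n$. The following elementary facts are used throughout.

\begin{lem}\label{l: basic}
Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item If $H$ involves $S$ and $K\trianglelefteq H$, then $K$ or $H/K$ involves $S$.
\item If $\Sym(c)$ involves $S$, then $S$ has a proper subgroup of index at most $c$.
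\item Let $H$ act on a set $T$ with $|T|\ge5$ and $H^T\ge\Alt(T)$. Each normal subgroup of $H$ acts trivially on $T$ or induces at least $\Alt(T)$. If two of them induce at least $\Alt(T)$, then so does their intersection.
\item Let $m\ge 11$. A subgroup of $\Sym(Y)$ that contains $\Alt(Y_0)\times\Alt(Y_1)$ either contains $\Alt(Y)$ or lies in $\Sym(Y_0)\times\Sym(Y_1)$. In particular, the latter group is maximal in $\Sym(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is standard. For (2), take $H\le \Sym(c)$ mapping onto $S$, and fix points one at a time until the image in $S$ first becomes proper. For (3), consider the commutator of the two normal subgroups. In (4), a subgroup that does not preserve $Y_0$ is transitive. It is primitive because $|Y_1|>m/2$, and it contains a $3$-cycle, so it contains $\Alt(Y)$.
\end{proof}

\section{On primitive groups}\label{s: primitive}

In this section we list the primitive groups that involve $\Alt(m)$ and have degree not much larger than $2^m$. Recall that the \emph{fully deleted permutation module} for $\Sym(r)$ over $\F_2$ consists of the vectors of even weight in $\F_2^r$, taken modulo the all-one vector when $r$ is even. It has dimension $r-1$ for odd $r$ and $r-2$ for even $r$. For large $r$ it is absolutely irreducible for $\Alt(r)$.

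Besides the O'Nan--Scott theorem \cite[Chapter~4]{DM} and the solubility of the outer automorphism groups of simple groups, we use the following published results. In each of them $m$, or $d$, is sufficiently large.

\begin{thm}\label{t: cited}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{FT} and \cite[Proposition~5.3.7]{KL})} If a finite subgroup of $\GL_d(F)$ involves $\Alt(m)$, for some field $F$, then $d\ge m-2$.
\item \textup{(\cite{PS})} A primitive subgroup of $\Sym(m)$ that does not contain $\Alt(m)$ has order less than $4^m$.
\item \textup{(\cite[Theorem~5.2B]{DM})} Let $1\le j\le m/4$. A subgroup of $\Sym(m)$ of index less than $\binom mj$ contains the alternating group on the complement of a set of fewer than $j$ points.
\item \textup{(\cite{Asch,Lie}; see \cite[\S5.2]{KL})} Let $S$ be a simple classical group over $\F_q$ with natural module of dimension $d$. Every proper subgroup of $S$ has index at least $q^{d-2}$. Let $H$ be a maximal subgroup, not containing $S$, of an almost simple group with socle $S$. Then $H$ lies in one of Aschbacher's classes $\mathcal C_1,\dots,\mathcal C_8$, or $H$ is $\Alt(c)$ or $\Sym(c)$ on its fully deleted permutation module with $c\in\{d+1,d+2\}$, or $|H|<q^{6d}$.
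\end{enumerate}
\end{thm}

\begin{lem}\label{l: giant}
Let $m$ be large. A transitive group of degree $c\le 1.2m$ that involves $\Alt(m)$ contains $\Alt(c)$.
\end{lem}
\begin{proof}
An imprimitive group of degree $c$ lies in $\Sym(c_1)\wr\Sym(c_2)$ with $c_1,c_2\le 0.6m$, so it does not involve $\Alt(m)$. Since $m!/2>4^c$, the result follows from Theorem~\ref{t: cited}(2).
\end{proof}

\begin{table}[!ht]
\begin{tabular}{|c|l|l|}\hline
Type & Group $L$ & Points \\\hline
I & $\SL_d(2)$, $\Sp_d(2)$ & nonzero vectors of $V$\\
  & $\Omega^\pm_d(2)$, $\Or^\pm_d(2)$ & nonzero singular vectors, or nonsingular vectors\\
  & $\Sp_d(2)$ & quadratic forms of one type with the given polar form\\\hline
II & $V{:}L_0$, with $L_0$ one of $\SL_d(2)$, $\Sp_d(2)$, $\Omega^\pm_d(2)$, $\Or^\pm_d(2)$ & vectors of $V$\\\hline
III & $V{:}L_0$, with $L_0=\Alt(r)$ or $\Sym(r)$ & vectors of the fully deleted permutation module $V$\\\hline
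IV & $\Alt(r)^j\le L\le \Sym(r)\wr\Sym(j)$, with $j\ge 1$ & $j$-tuples of $s$-subsets, or of bisections, of an $r$-set\\\hline
\end{tabular}
\medskip
\caption{The groups of Proposition~\ref{p: list}. Here $V=\F_2^d$, $r\ge m$ and $1\le s<r/2$.}\label{tb: types}
\end{table}

\begin{prop}\label{p: list}
Let $m$ be large, and let $L$ be a primitive group of degree $b\le 2^{1.1m}$ that involves $\Alt(m)$. Then $L$ is in Table~\ref{tb: types}. In types \textup{I--III} we have $d\ge m-2$ and $b\ge 2^{d-2}$.
\end{prop}
\begin{proof}
The last sentence follows from Theorem~\ref{t: cited}(1) and the degrees of the listed actions.

\smallskip
{\bf Suppose that $L$ has socle $T^j$, with $T$ nonabelian and simple.} By the O'Nan--Scott theorem $b\ge 5^j$, so $j<0.48m$. Hence $T$ involves $\Alt(m)$, and $|T|>b$. This excludes the diagonal and twisted wreath types, including product actions built from diagonal groups. So $L$ lies in the product action of $L_1\wr\Sym(j)$, where $L_1$ is primitive and almost simple with socle $T$. By Theorem~\ref{t: cited}(1), either $T=\Alt(r)$ with $r\ge m$, or $T$ is classical of dimension $d\ge m-2$.

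Let $T=\Alt(r)$. A point stabilizer in $L_1$ has index at most $2^{1.1r}$. It is not primitive on $r$ points, by Theorem~\ref{t: cited}(2). The number of partitions into a given number $e\ge3$ of equal parts of size at least $2$ is at least $3^{r-o(r)}$. So $L_1$ acts on subsets or on bisections, and $L$ has type IV.

Let $T$ be classical over $\F_q$. Then $q^{(d-2)j}\le b$, so $q=2$, $j=1$ and $b\le 2^{1.2d}$. The two non-geometric kinds of subgroup in Theorem~\ref{t: cited}(4) have index greater than $2^{1.5d}$. By the orders in \cite[Chapter~4]{KL}, so do the members of $\mathcal C_1,\dots,\mathcal C_8$, with two exceptions: the stabilizers of $1$-spaces or hyperplanes when $T$ is not unitary, and the orthogonal subgroups of $\Sp_d(2)$. So $L$ has type I, after replacing $V$ by its dual if necessary.

\smallskip
{\bf Suppose that $L=V{:}L_0$ is affine.} Here $V=\F_p^d$, and $L_0$ is irreducible and involves $\Alt(m)$. Then $d\ge m-2$, so $p=2$ and $d\le 1.1m$. Choose a group $L_1$ containing $L_0$ that is minimal among the subgroups $\SL_d(2)$, $\Sp_d(2)$, $\Omega_d^\pm(2)$, $\Or^\pm_d(2)$ of $\GL(V)$. If $L_0=L_1$, then $L$ has type II.

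Otherwise $L_0$ lies in a maximal subgroup $H$ of $L_1$. It is irreducible, and by minimality it does not contain the socle of $L_1$ and is not in $\mathcal C_8$. Over $\F_2$, the nonabelian composition factors of an irreducible member of $\mathcal C_2,\dots,\mathcal C_7$ are alternating groups of degree at most $d/2$ or classical groups of dimension at most $d/2$. None of these involves $\Alt(m)$. Also $|H|\ge m!/2>2^{6d}$. Therefore $L_0\le\Sym(c)$, where $c\le d+2\le1.2m$ and $V$ is the fully deleted permutation module for $\Sym(c)$.

By Lemma~\ref{l: giant}, the group $L_0$ induces at least $\Alt(r)$ on some orbit of length $r\ge m$. The even vectors supported on this orbit map onto a nonzero submodule of $V$, and hence onto $V$. So $V$ is the fully deleted permutation module for this orbit, and $L$ has type III.
\end{proof}

\section{The non-linear layers}\label{s: nonlinear}

From now on $n$ is sufficiently large, $1\le k\le\lceil 2\log n\rceil$, and $\Gamma=\Gamma(n,k)$ is as in Example~\ref{ex: graph}. We assume that $\Gamma^*$ is an EPPA-witness for $\Gamma$ with fewer than $n2^{n-2}$ vertices.

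The set $X$ lies in one orbit of $\Aut(\Gamma^*)$. Let $\Omega$ be the smallest block of imprimitivity in this orbit that contains $X$, possibly the orbit itself. Let $G$ be the transitive group induced on $\Omega$, and put $N:=|\Omega|$. Then $N<n2^{n-2}\le2^{1.1m}$, the group $G$ preserves adjacency, and no proper block for $G$ contains $X$. An automorphism that maps one vertex of $X$ into $X$ stabilizes $\Omega$. Hence
\begin{equation}\label{e: extend}
\text{every partial automorphism of $\Gamma$ is induced by an element of $G$.}
\end{equation}
In particular $G^Y=\Sym(Y)$.

By a \emph{quotient} we mean a $G$-invariant partition $\Theta$ of $\Omega$. We write $x_\Theta$ for the part that contains $x$.

\begin{lem}\label{l: injective}
If $\Theta$ is a quotient with $|\Theta|>1$, then $x\mapsto x_\Theta$ is injective on $X$. In particular $|\Theta|\ge n$, and $G^\Theta$ involves $\Alt(m)$.
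\end{lem}
\begin{proof}
By \eqref{e: extend}, all edges of $\Gamma$ lie in one $G$-orbit, and so do all non-edges. If one non-edge lies inside a part, then all do. As $\Gamma$ has an isolated vertex, $X$ then lies inside a part, which is impossible. If one edge lies inside a part, then all do, and then a part contains $Y_1$ and hence a non-edge.
\end{proof}

\subsection{The critical layer}\label{s: critical}

Fix $v\in Z$. Take any maximal chain of quotients $\Theta_0,\Theta_1,\dots,\Theta_h$, running from $\{\Omega\}$ down to the partition into singletons. The stabilizer of $v_{\Theta_i}$ in $G_Y$ induces a group on $Y$ that contains $\Sym(Y_0)\times\Sym(Y_1)$. This group is $\Sym(Y)$ when $i=0$, and is $\Sym(Y_0)\times\Sym(Y_1)$ when $i=h$. By Lemma~\ref{l: basic}(4), it drops from the first to the second in a single step, say from $\Sigma:=\Theta_{i-1}$ to $\Delta:=\Theta_i$. We call this step the \emph{critical layer} of the chain, and we use the following notation.
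\begin{itemize}
\item For $x\in\Omega$, let $B(x)$ be the set of parts of $\Delta$ inside $x_\Sigma$. We call these sets \emph{blocks}. Put $B:=B(v)$, $b:=|B|$ and $C:=v_\Delta\in B$.
\item $L:=G^B$, which is primitive, and $K$ is the kernel of $G_B$ on $B$.
\item $E:=G_B\cap G_Y$, so that $E^Y=\Sym(Y)$ and $(E_C)^Y=\Sym(Y_0)\times\Sym(Y_1)$.
\end{itemize}
We have
\begin{equation}\label{e: sizes}
b\ge|E:E_C|\ge\binom ma\ge\frac{2^m}{m},\qquad |\Sigma|\cdot|C|=\frac Nb\le nm2^{k-2}\le n^4.
\end{equation}

Put $t:=\lceil5\log n\rceil$. Suppose that $W\subseteq Y$ consists of $t$ vertices from each of $Y_0$ and $Y_1$, and that $G_C$ induces on $W$ a subgroup of index $e$ in $\Sym(W)$. The images of $v$ under $G_C\cap G_W$ lie in $C$, and they have at least $\binom{2t}{t}/e$ different neighbourhoods in $W$. As $\binom{2t}{t}\ge n^5$, we deduce from \eqref{e: sizes} that
\begin{equation}\label{e: index}
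|\Sym(W):(G_C)^W|\ge n.
\end{equation}

\begin{lem}\label{l: rigid}
No element of $K$ fixes $2t-1$ vertices of $Y$ and maps another vertex of $Y$ to a different vertex of $Y$.
\end{lem}
\begin{proof}
Suppose that such an element exists. The group $E$ normalizes $K$ and induces $\Sym(Y)$. So any two $2t$-tuples of distinct vertices of $Y$ that differ in one entry lie in the same $K$-orbit. Changing one entry at a time, we see that all such tuples lie in one $K$-orbit. Since $K\le G_C$, this contradicts \eqref{e: index}.
\end{proof}

\begin{lem}\label{l: sections}
\leavevmode
\begin{enumerate}
\item $K\cap E$ acts trivially on $Y$. In particular, $L$ involves $\Alt(m)$.
\item A point stabilizer in $L$ involves $\Alt(m-1)$.
\item If $g\in K$ fixes $Y\cup\{v\}$ pointwise and stabilizes $Z$, then $g$ fixes $Z$ pointwise.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $(K\cap E)^Y$ is normal in $\Sym(Y)$ and lies in $\Sym(Y_0)\times\Sym(Y_1)$, so it is trivial.

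(2) Take $y\in Y_0$ and put $D:=G_y\cap G_Y$. This group induces $\Sym(Y\setminus\{y\})$, stabilizes $B(y)$ and fixes $y_\Delta$. It suffices to show that the kernel of $D$ on $B(y)$ acts trivially on $Y\setminus\{y\}$. If it does not, then it contains an element $g$ that induces on $Y$ a $3$-cycle supported in $Y_0\setminus\{y\}$. By \eqref{e: extend}, there is $h\in G$ that fixes $Y_0\setminus\{y\}$ pointwise and maps $y$ to $v$. Then $h^{-1}gh\in K$ contradicts Lemma~\ref{l: rigid}.

(3) Suppose that $z^g=z'$, with $z,z'\in Z\setminus\{v\}$ distinct. For each $y\in Y_1$ there is $h\in G$ that fixes $Y_0\cup\{v,z\}$ pointwise and maps $z'$ to $y$. Then $g_y:=h^{-1}gh$ lies in $K$, fixes $Y_0$ pointwise and maps $z$ to $y$. For distinct $y,y'\in Y_1$, the element $g_y^{-1}g_{y'}$ contradicts Lemma~\ref{l: rigid}.
\end{proof}

\subsection{Excluding type IV}

By Lemma~\ref{l: sections}(1) and Proposition~\ref{p: list}, the group $L$ is in Table~\ref{tb: types}.

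\begin{prop}\label{p: linear}
The group $L$ has type \textup{I}, \textup{II} or \textup{III}.
\end{prop}
\begin{proof}
Assume that $L$ has type IV, and put $s:=r/2$ in the case of bisections. We have $j<0.48m<a$. A point stabilizer lies in $((\Sym(s)\times\Sym(r-s)).2)\wr\Sym(j)$, so Lemma~\ref{l: sections}(2) gives $r-s\ge m-1$. If $s\ge a$, then
\[
b\ge\frac12\binom rs\ge\frac12\binom{m-1+a}{a}>2^{1.3m},
\]
which is false. So $s<a$, and the action is on tuples of subsets.

The group $L$ acts on the disjoint union of $j$ copies of the $r$-set, and $C$ corresponds to a subset $\{\alpha_1,\dots,\alpha_{js}\}$ of this union. Let $F_i$ be the subgroup of $E$ that fixes $\alpha_1,\dots,\alpha_i$. Then $F_{js}$ is normal in $E_C$, and $E_C/F_{js}$ embeds in $\Sym(s)\wr\Sym(j)$, which does not involve $\Alt(a)$. Hence
\[
\Alt(Y_0)\times\Alt(Y_1)\le F_{js}^Y\le\Sym(Y_0)\times\Sym(Y_1).
\]
By Lemma~\ref{l: basic}(4), there is an $i$ with $F_{i-1}^Y\ge\Alt(Y)$ and $F_i^Y\le\Sym(Y_0)\times\Sym(Y_1)$. Thus $jr\ge|F_{i-1}:F_i|\ge\frac12\binom ma$, and so $r\ge2^m/m^2$. Since $\binom rs^j=b\le2^{1.1m}$, we get $j=s=1$. In other words, $L\ge\Alt(B)$.

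Let $W$ be as in \eqref{e: index}, and put $J:=G_B\cap G_{(W)}$. By \eqref{e: sizes} we have $N\le b^{3/2}$, so
\[
|\Sym(B):J^B|\le 2N^{2t}\le 2b^{3t}<\binom{b}{3t+1}.
\]
By Theorem~\ref{t: cited}(3), the group $J$ has at most $3t+1$ orbits on $B$. The group $F:=G_B\cap G_W$ induces $\Sym(W)$, and it normalizes $J$, so it permutes these orbits. The stabilizer in $F$ of the orbit containing $C$ is $F_CJ$. It has index at most $3t+1$ in $F$, and it induces the same group on $W$ as $F_C$ does. This contradicts \eqref{e: index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: star}]
The upper bound is Lemma~\ref{l: polar}. Taking $k=1$ above, we see that a witness for $\Gamma(n,1)$ with fewer than $n2^{n-2}$ vertices has at least $b\ge2^{d-2}\ge2^{n-5}$ vertices. So $\eppa(\Gamma(n,1))\ge2^{n-5}$. The graph in the theorem is $\Gamma(n,1)$ if $n$ is even, and it has $\Gamma(n-1,1)$ as an induced subgraph if $n$ is odd.
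\end{proof}

\section{The linear layers}\label{s: linear}

We keep the assumptions and notation of \S\ref{s: nonlinear}, and we now take $k=\lceil2\log n\rceil$. Our aim is a contradiction. We show first that the critical layer is not at the top of the chain, and then that it has type III. A comparison of dimensions then finishes the proof.

\subsection{Blind quotients}

Call a quotient $\Theta$ \emph{blind} if, for each $\ell\le200$, the images in $\Theta^\ell$ of all $\ell$-tuples of distinct vertices of $X$ lie in a single $G$-orbit.

\begin{lem}\label{l: blind}
The quotient $\Sigma$ is blind.
\end{lem}
\begin{proof}
We show that the image of each such tuple is conjugate to the image of a tuple from $Y$. This suffices, because $G^Y=\Sym(Y)$. We use induction on the number of entries in $Z$.

Let $Z'\neq\emptyset$ be the set of these entries. The subgroup of $G_Y$ that fixes $z_\Sigma$ for all $z\in Z'$ has index at most $n^{800}<\binom ma$, by \eqref{e: sizes}. It induces at least $\Sym(Y_0)\times\Sym(Y_1)$ on $Y$, and so it induces $\Sym(Y)$. We may therefore assume that all other entries lie in $Y_0$. Now there is a partial automorphism that replaces one vertex of $Z'$ by a vertex of $Y_1$ and fixes the other entries.
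\end{proof}

\begin{lem}\label{l: notblind}
The quotient $\Delta$ is not blind.
\end{lem}
\begin{proof}
The parts of $\Delta$ have size at most $n^4\le m^5$. Hence
\begin{equation}\label{e: short}
\text{if $y\in Y$, then each point of $y_\Delta$ has a $G_Y$-orbit of length at most $m^6$.}
\end{equation}
Let $W$ consist of $7$ vertices from each of $Y_0$ and $Y_1$. Choose $Z'\subseteq Z$ and $Y'\subseteq Y\setminus W$, each of size $85$. Assume that $\Delta$ is blind. Then there are $g\in G$ and an injection $x\mapsto\bar x$ from $W\cup Z'\cup Y'$ to $Y$ such that $x^g\in\bar x_\Delta$ for all $x$.

Let $D$ be the subgroup of $G_Y$ that fixes the $14$ points $w^g$, for $w\in W$. By \eqref{e: short} it has index at most $m^{84}<\binom m{85}$. So $D^Y\ge\Alt(Y\setminus T)$ for some set $T$ with $|T|\le84$, by Theorem~\ref{t: cited}(3). Choose $z\in Z'$ and $y\in Y'$ with $\bar z,\bar y\notin T$, and choose $h\in D$ with $\bar z^h=\bar y$. Then $ghg^{-1}$ fixes $W$ pointwise and maps $z$ to a point $u\in y_\Delta$. The neighbourhood of $u$ in $W$ is therefore $W\cap Y_1$.

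By \eqref{e: short} and Theorem~\ref{t: cited}(3) again, the stabilizer of $u$ in $G_Y$ induces at least $\Alt(Y\setminus T')$, for some $T'$ with $|T'|\le6$. So some element fixing $u$ maps a vertex of $W\cap Y_1$ to a vertex of $W\cap Y_0$. This is impossible, since $G$ preserves adjacency.
\end{proof}

\subsection{The top layer}

The next result is where the size of the clique $Z$ matters; compare Lemma~\ref{l: polar}.

\begin{prop}\label{p: top}
For every maximal chain of quotients, the critical layer has $\Sigma\ne\{\Omega\}$.
\end{prop}
\begin{proof}
Assume that $\Sigma=\{\Omega\}$, so that $L=G^\Delta$ and $E=G_Y$. By Lemma~\ref{l: injective}, we may regard $X$ as a subset of $\Delta$.

\smallskip
{\bf Suppose that $L$ has type III.} Take distinct $y,y'\in Y$. Their pointwise stabilizer in $L$ involves $\Alt(m-2)$, and it is isomorphic to the stabilizer of the vector $y+y'$ in $L_0$. This vector corresponds to a partition of the $r$-set into two parts, of sizes $\delta\le r-\delta$ say. So $r-\delta\ge m-2$. Since $r\le d+2<n+\log n$, we get $\delta\le4\log n$. The $L$-orbit on $\Delta\times\Delta$ that contains the non-edges of $\Gamma$ therefore has valency at most $r^{4\log n}$. Each point in the $E$-orbit of $v_\Delta$ forms a pair in this orbit with some vertex of $Y$. Hence $\binom ma\le mr^{4\log n}$, which is false for large $n$.

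\smallskip
{\bf Suppose that $L$ has type I or II.} The set $\Delta$ lies either in $V$, with $L$ acting linearly, or in an affine space over $V$, with $L$ acting affinely. The second description covers the action on quadratic forms, since the forms with polar form $\beta$ are the forms $Q+\beta(u,\cdot)$ for $u\in V$. We regard the affine space as the coset $V\times\{1\}$ in $V\oplus\F_2$. In all cases, then, $L$ acts linearly on a vector space containing $\Delta$, and $x+x'\in V$ for $x,x'\in\Delta$.

We claim that a subset of $X$ that omits a vertex from each of $Y_0$, $Y_1$ and $Z$ is linearly independent. Suppose that a nonempty part $T$ of such a subset has sum zero. Take $x\in T$, and let $x'$ be an omitted vertex in the same class as $x$. The transposition $(x\,x')$ is an automorphism of $\Gamma$, so $(T\setminus\{x\})\cup\{x'\}$ also has sum zero. This gives $x=x'$, and the claim follows. In particular, any $200$ vertices are independent. So $\Delta$ is blind if $L$ is $\SL_d(2)$ or $V{:}\SL_d(2)$, contrary to Lemma~\ref{l: notblind}.

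In the remaining cases there is an invariant nondegenerate alternating form $\beta$ on $V$. Define
\[
\tau(x,x',x''):=\beta(x+x',x+x'').
\]
This function, the two-graph of $\beta$, is $L$-invariant and symmetric. It vanishes if two arguments are equal, and it satisfies
\begin{equation}\label{e: cocycle}
\tau(x,x',u)+\tau(x,x',u')=\beta(x+x',u+u')=\tau(u,u',x)+\tau(u,u',x').
\end{equation}
By \eqref{e: extend}, its value on three distinct vertices of $X$ depends only on the number $i$ of edges that they span. Call this value $\tau_i$. Taking $x,x'\in Y_1$, $u\in Y_0$ and $u'\in Z$ in \eqref{e: cocycle} gives $\tau_0=\tau_2$. Taking $x,x'\in Z$, $u\in Y_0$ and $u'\in Y_1$ gives $\tau_1=\tau_3$.

Assume first that $\tau_0\ne\tau_1$. Put $T:=Y_0$ if $\tau_0=0$, and $T:=Z$ if $\tau_1=0$. Then $\tau(u,u',x)=0$ for all $u,u'\in T$ and $x\in X$. By \eqref{e: cocycle}, the span of the vectors $u+u'$ with $u,u'\in T$ is orthogonal to the span of the vectors $x+x'$ with $x,x'\in X$. By the claim, these spans have dimensions at least $k-2$ and $n-4$. Hence $d\ge n+k-6$, and
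\[
N\ge 2^{d-2}\ge n^22^{n-8}>n2^{n-2},
\]
a contradiction.

Assume now that $\tau_0=\tau_1$, so that $\tau$ is constant on triples of distinct vertices. We show that $\Delta$ is blind, contrary to Lemma~\ref{l: notblind}. Let $(x_1,\dots,x_\ell)$ be a tuple of distinct vertices, with $\ell\le200$. Note that $\Omega_d^\pm(2)$ and $\Or_d^\pm(2)$ have the same orbits on $\ell$-tuples of vectors, because the pointwise stabilizer of such a tuple in $\Or_d^\pm(2)$ contains a reflection.
\begin{itemize}
\item Let $L$ have type I and act on vectors. Then $\tau(x,x',x'')=\beta(x,x')+\beta(x,x'')+\beta(x',x'')$. So $\tau_0=\tau_1$ implies that $\beta$ has the same value on edges as on non-edges. The invariant quadratic form, if there is one, is constant on $\Delta$.
\item Let $L$ have type II. Translate $x_1$ to $0$. Then $x_2,\dots,x_\ell$ are independent vectors, and $\beta$ takes the value $\tau_0$ on each pair of them. If there is an invariant quadratic form $Q$, then $\tau(x,x',x'')=Q(x+x')+Q(x+x'')+Q(x'+x'')$. So $Q(x+x')$ has the same value on edges as on non-edges.
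\item Let $L$ act on quadratic forms. Move $x_1$ to a fixed form $Q$, with stabilizer $\Or(Q)$. Then $x_i=Q+\beta(u_i,\cdot)$, and $Q(u_i)=0$ because $x_i$ has the same type as $Q$. The vectors $u_2,\dots,u_\ell$ are independent, and $\beta$ takes the value $\tau_0$ on each pair of them.
\end{itemize}
In each case we have a tuple of independent vectors on which the values of the relevant forms do not depend on $(x_1,\dots,x_\ell)$. Witt's theorem now shows that $\Delta$ is blind.
\end{proof}

\subsection{Linking the blocks}

Put $\bar G:=G^\Delta$, and let $R$ be the kernel of the action of $\bar G$ on $\Sigma$. Then $R^B\trianglelefteq L$, and $L/R^B$ is a quotient of $(G_B)^\Sigma$. The argument below is a variant of the usual analysis of subdirect products of simple groups.

\begin{prop}\label{p: link}
The group $L$ has type \textup{III}, and $R^B\le V$.
\end{prop}
\begin{proof}
Let $S$ be the unique nonabelian composition factor of $L$. Let $L^\infty$ be $S$ in type I, and $V{:}S$ in types II and III. A normal subgroup of $L$ that does not contain $L^\infty$ is trivial or, in the affine types, equal to $V$. So if $R^B\not\ge L^\infty$, then $\Sym(\Sigma)$ involves $S$, and $S$ has a proper subgroup of index at most $n^4$ by Lemma~\ref{l: basic}(2). By Theorem~\ref{t: cited}(4), $S$ is not classical, and the proposition follows.

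Assume then that $R^B\ge L^\infty$. Now $R$ is primitive and not regular on each block. Let $M$ consist of the elements of $R$ that induce an element of the socle on every block. Then $M\trianglelefteq\bar G$. A minimal normal subgroup of $\bar G$ inside $R$ induces on each block a nontrivial normal subgroup that is characteristically simple, and this must be the socle. So $M$ induces the whole socle on each block.

Let $M_x$ be the kernel of $M$ on $B(x)$. Equality of these kernels defines a quotient of $\Omega$. By Lemma~\ref{l: injective}, either the groups $M_x$ with $x\in X$ are pairwise distinct, or $M$ has the same kernel on all blocks.

\smallskip
{\bf Suppose that the groups $M_x$, for $x\in X$, are pairwise distinct.} We claim that $M$ maps onto $\prod_{x\in T}M/M_x$ for every $T\subseteq X$ with $|T|\le200$. In type I this holds because the groups $M/M_x$ are nonabelian and simple.

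In types II and III the group $M$ is elementary abelian. Let $U_x$ be the annihilator of $M_x$ in $\mathrm{Hom}(M,\F_2)$. The $U_x$ are distinct absolutely irreducible $R$-submodules, and we must show that $\sum_{x\in T}U_x$ is direct. Let $T$ be a minimal counterexample, and take $x\in T$. Then $U_x$ lies in the direct sum $\bigoplus_{u\in T\setminus\{x\}}U_u$, and it projects isomorphically onto each summand. Since $\Sigma$ is blind, the same is true of $U_{x'}$ for any $x'\in X\setminus T$. But there is only one $R$-isomorphism between any two of the summands, because their endomorphism rings are $\F_2$. So there is only one submodule with this property, and $U_x=U_{x'}$. This contradiction proves the claim.

By Proposition~\ref{p: top} and Lemma~\ref{l: injective}, the blocks $B(x)$ with $x\in T$ are distinct. The claim shows that $M$ is transitive on their product. As $\Sigma$ is blind, it follows that $\Delta$ is blind, contrary to Lemma~\ref{l: notblind}.

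\smallskip
{\bf Suppose that $M$ has the same kernel on all blocks.} Then $M$ is faithful on each block. The kernel of $R$ on a block meets $M$ trivially, so it centralizes $M$. In types I--III the socle contains its own centralizer, so this kernel lies in $M$ and is trivial. Thus $R$ is faithful on each block.

We note that $\Out(R)$ is soluble. In type I it is a section of $\Out(S)$. Otherwise $R=V{:}R_0$ with $S\le R_0\le L_0$. The automorphisms of $R$ that are trivial on $V$ are also trivial on $R/V$, so they form an abelian normal subgroup of $\Aut(R)$. The quotient embeds in $N_{\GL(V)}(R_0)$, and this embeds in $\Aut(S)$ because $C_{\GL(V)}(S)=1$. The image of the inner automorphisms contains $S$, so $\Out(R)$ is again soluble.

Let $\Theta$ be the quotient obtained by merging the parts of $\Delta$ that have the same stabilizer in $R$. Distinct points of a block have distinct stabilizers, since $R$ is faithful, primitive and not regular on it. So $R$ acts primitively, with degree $b$, on each of its orbits on $\Theta$. These orbits correspond to distinct conjugacy classes of subgroups of $R$, so $G$ permutes them through $\Out(R)$. They therefore define a quotient on which $G$ induces a soluble group. By Lemma~\ref{l: injective} there is only one orbit. Thus $|\Theta|=b$, and $G^\Theta$ is primitive.

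Now take a maximal chain that begins $\{\Omega\},\Theta$. All of its later layers have degree at most $N/b\le n^4<\binom ma$. By \eqref{e: sizes}, its critical layer is therefore the first. This contradicts Proposition~\ref{p: top}.
\end{proof}

\subsection{The remainder}

We now know that $L=V{:}L_0$, where $L_0$ is $\Alt(r)$ or $\Sym(r)$ and $r\le d+2\le1.2m$. Through $L_0$, the group $G_B$ acts on a set $\Lambda$ of size $r$.

\begin{lem}\label{l: atoms}
We have $r\ge n-1$.
\end{lem}
\begin{proof}
The kernel of $E$ on $\Lambda$ is an extension of $K\cap E$ by a $2$-group, so it acts trivially on $Y$ by Lemma~\ref{l: sections}(1). By Lemma~\ref{l: basic}(3), there is an $E$-orbit $O\subseteq\Lambda$ such that the kernel of $E$ on $O$ acts trivially on $Y$. Then $\Sym(Y)$ is a quotient of $E^O$, and $E^O\ge\Alt(O)$ by Lemma~\ref{l: giant}. Hence $|O|=m$, and $E$ has the same kernel on $O$ as on $Y$.

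Let $F:=G_{(Y)}\cap G_v\cap G_Z$. This is a subgroup of $E$ that fixes $O$ pointwise and induces $\Sym(Z\setminus\{v\})$. By Lemma~\ref{l: sections}(3), the group $F^B$ involves $\Alt(k-1)$, and hence so does $F^{\Lambda\setminus O}$. Therefore $r-m\ge k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
The upper bound is Lemma~\ref{l: upper}. For the lower bound, we complete the contradiction to the existence of $\Gamma^*$. We have
\[
|\Sigma|\cdot 2^d\cdot|C|=N<n2^{n-2},
\]
and $|\Sigma|\ge n$ by Proposition~\ref{p: top} and Lemma~\ref{l: injective}. So $d\le n-3$. By Lemma~\ref{l: atoms}, this forces $r=n-1$ to be even and $d=n-3$. It follows that $|C|=1$ and $|\Sigma|<2n$. In particular, we may identify $\Delta$ with $\Omega$, and $\bar G$ with $G$.

By Lemma~\ref{l: injective}, the group $G^\Sigma$ is primitive and involves $\Alt(m)$. By Theorem~\ref{t: cited}(2), it contains $\Alt(\Sigma)$. Now $L/R^B$ is a quotient of $(G_B)^\Sigma$, which is alternating or symmetric of degree $|\Sigma|-1$, and $R^B\le V$. Hence $R^B=V$, $|\Sigma|=n$, and the natural map $(G_B)^\Sigma\to L_0$ is an isomorphism. In particular, $R$ is elementary abelian.

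For a block $B'$, let $U_{B'}\le\mathrm{Hom}(R,\F_2)$ be the annihilator of the kernel of $R$ on $B'$. Thus $U_B$ is dual to $V$. If $B'\ne B$, then $G_B\cap G_{B'}$ maps onto a subgroup of index $n-1$ in $L_0$, and this is the stabilizer of a point of $\Lambda$. Its subgroup $\Alt(n-2)$ acts on $V$ as on its own fully deleted permutation module, since $n-2$ is odd. This action is irreducible. So either $U_B\cap U_{B'}=0$ or $U_B=U_{B'}$. As $G$ is $2$-transitive on $\Sigma$, the same alternative holds for all pairs of blocks.

\smallskip
{\bf Suppose that $U_B\cap U_{B'}=0$.} Then $R$ is transitive on $B\times B'$, so $G$ is transitive on the pairs of points that lie in different blocks. These include both the edges and the non-edges of $\Gamma$, which is impossible.

\smallskip
{\bf Suppose that $U_B=U_{B'}$.} Then $R$ is faithful on $B$, so $R\cong\F_2^{n-3}$. The group $G/R$, which is $\Alt(n)$ or $\Sym(n)$, acts on $R$ by conjugation, and $G_B$ induces $L_0$ on $R$. Hence $\Alt(n)$ embeds in $\GL_{n-3}(2)$, contrary to Theorem~\ref{t: cited}(1).

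\smallskip
Thus every EPPA-witness for $\Gamma(n,\lceil2\log n\rceil)$ has at least $n2^{n-2}$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

\bibitem{BCHK} D.~Bradley-Williams, P.~J.~Cameron, J.~Hubi\v{c}ka and M.~Kone\v{c}n\'y, \emph{EPPA numbers of graphs}, J. Combin. Theory Ser. B \textbf{170} (2025); arXiv:2311.07995.

\bibitem{DGS} F.~Dalla Volta, N.~Gill and P.~Spiga, \emph{Cherlin's conjecture for sporadic simple groups}, Pacific J. Math. \textbf{297} (2018), 47--66; arXiv:1705.05150.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{EHKN} D.~M.~Evans, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y and J.~Ne\v{s}et\v{r}il, \emph{EPPA for two-graphs and antipodal metric spaces}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1901--1915.

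\bibitem{FT} W.~Feit and J.~Tits, \emph{Projective representations of minimum degree of group extensions}, Canad. J. Math. \textbf{30} (1978), 1092--1102.

\bibitem{GLS} N.~Gill, M.~W.~Liebeck and P.~Spiga, \emph{Cherlin's conjecture for finite primitive binary permutation groups}, Lecture Notes in Mathematics 2302, Springer, 2022.

\bibitem{GS} N.~Gill and P.~Spiga, \emph{Binary permutation groups: alternating and classical groups}, Amer. J. Math. \textbf{142} (2020), 1--43.

\bibitem{HL} B.~Herwig and D.~Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1985--2021.

\bibitem{HHLS} W.~Hodges, I.~Hodkinson, D.~Lascar and S.~Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. (2) \textbf{48} (1993), 204--218.

\bibitem{Hru} E.~Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica \textbf{12} (1992), 411--416.

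\bibitem{HKN} J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y and J.~Ne\v{s}et\v{r}il, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. \textbf{375} (2022), 7601--7667.

\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, London Mathematical Society Lecture Note Series 129, Cambridge University Press, 1990.

\bibitem{Lie} M.~W.~Liebeck, \emph{On the orders of maximal subgroups of the finite classical groups}, Proc. London Math. Soc. (3) \textbf{50} (1985), 426--446.

\bibitem{PS} C.~E.~Praeger and J.~Saxl, \emph{On the orders of primitive permutation groups}, Bull. London Math. Soc. \textbf{12} (1980), 303--307.

\bibitem{Taylor} D.~E.~Taylor, \emph{The geometry of the classical groups}, Sigma Series in Pure Mathematics 9, Heldermann, 1992.

\end{thebibliography}

\end{document}
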